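# Convexity preservation and convex ordering for jump-diffusions: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the jump-diffusions that preserve convexity. The result holds in every dimension and on every closed convex state space. It allows degenerate diffusion, infinite jump activity and state-dependent jump intensity. Apart from linear growth and well-posedness of the martingale problem, the characteristics need only be continuous in space and measurable in time. More generally, we characterise the pairs of jump-diffusions that propagate the convex order, without assuming that either one preserves convexity. As an application, in dimension at least two, a convexity preserving process on $\mathbb R^d$ with sublinearly growing noise must be of Ornstein–Uhlenbeck type.

## 1. Introduction

A Markov process *preserves convexity* if $x\mapsto\mathbb E_{s,x}g(X_t)$ is convex whenever $g$ is. Ekström and Tysk [ET1] studied the one-dimensional price model
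$$dX=\beta(X_{t-},t)\,dB+\int\phi(X_{t-},t,\zeta)\,\tilde v(dt,d\zeta),\tag{1}$$
where $\tilde v$ is a compensated Poisson measure with intensity $\lambda(t)\,dt\,m(d\zeta)$. Their main theorem says that convexity is preserved if $\phi$ is convex in $x$ where it is positive and concave where it is negative. They deduce that prices of convex claims increase with the volatility, the jump sizes and the intensity. Their condition is not necessary.

### Previous results

* **Diffusions.** One-dimensional martingale diffusions preserve convexity; see [H] and, recently, [JP1, BLU]. In several dimensions, necessary and sufficient conditions for equations without jumps are due to Janson and Tysk [JT] and to Lions and Musiela [LM].
* **Jumps in one dimension.** Kolokoltsov [Ko] characterises the existence of a put–call dual process, which amounts to convexity preservation together with conditions at infinity. His generator criterion assumes that the coefficients and the jump kernel are twice differentiable in $x$.
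* **Jumps in several dimensions.** Ekström and Tysk [ET2] prove that a differential condition, called LCP, is necessary, and that it splits into a diffusion part and a jump part. They assume $C^{2,\alpha}$ coefficients, a nondegenerate diffusion and a finite, state-independent intensity. They remark without proof that LCP is sufficient under further growth conditions. Bian and Guan [BG] treat fully nonlinear equations with the same kind of finite-intensity jump term, also in a smooth setting.
* **Comparison.** The comparison theorems for Markov models in [ET1, ET2, BR, P, RSW] give sufficient conditions. They rely on one of the two processes, or an intermediate one, preserving convexity.

### What is new

Theorem 1 gives necessary and sufficient conditions for two jump-diffusions to propagate the convex order. Corollary 2 is the resulting characterisation of convexity preservation. Neither needs differentiability, a Lipschitz condition, ellipticity or finite activity. To my knowledge, the two-process characterisation is new for processes with jumps even in dimension one, and no characterisation of convexity preservation was known for nonsmooth jump kernels, or for general jump kernels in dimension $d\ge2$.

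The convexity and monotonicity theorems of [ET1] are special cases. For one smooth model in dimension one, our criterion is the integrated form of Kolokoltsov's positivity condition.

The proof does not differentiate the price function. It constructs convexly ordered solutions of the two forward equations by a separation argument. The use of convex envelopes and harmonic means of Hessians comes from Alvarez, Lasry and Lions [ALL]. The duality between occupation measures and smooth test functions is in the spirit of Fleming and Vermes [FV].

## 2. Results

Let $E\subset\mathbb R^d$ be nonempty, closed and convex, and let $T>0$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $A[v]=v\cdot Av$. For $(t,x)\in[0,T]\times E$ let
$$L_tf(x)=b(t,x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(a(t,x)D^2f(x)\big)+\int\big(f(x+\xi)-f(x)-\xi\cdot\nabla f(x)\big)\,\nu(t,x,d\xi).$$
Here $b$ and $a$ are Borel, $a$ is positive semidefinite, and $\nu$ is a Borel kernel with no mass at $\xi=0$. We call $L$ a **model** if the following hold.

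**(H1)** For some $p\in(1,2]$,
$$\sup_{t,x}\left\{\frac{|b(t,x)|}{\langle x\rangle}+\frac{|a(t,x)|}{\langle x\rangle^2}+\int\Big(\frac{|\xi|^2}{\langle x\rangle^2}\wedge\frac{|\xi|^p}{\langle x\rangle^p}\Big)\nu(t,x,d\xi)\right\}<\infty .$$

**(H2)** For each $t$, the functions $b(t,\cdot)$ and $a(t,\cdot)$ are continuous, and the finite measure $(|\xi|^2\wedge1)\,\nu(t,x,d\xi)$ on $\mathbb R^d$ is weakly continuous in $x$.

**(H3)** For all $s<t$ and $x\in E$ there is exactly one law of a càdlàg $E$-valued process $(X_r)_{s\le r\le t}$ with $X_s=x$ such that
$$f(X_r)-\int_s^rL_uf(X_u)\,du\quad\text{is a martingale}\tag{2}$$
for every $f\in C_c^2(\mathbb R^d)$.

Put $P_{s,t}g(x)=\mathbb E_{s,x}g(X_t)$. As usual, well-posedness makes $P_{s,t}$ a Borel kernel [EK, §4.4].

Let $\mathcal C$ be the set of convex Lipschitz functions on $\mathbb R^d$. A model *preserves convexity* if $P_{s,t}g$ is convex on $E$ for all $s\le t$ and $g\in\mathcal C$. Every lower semicontinuous convex function on $E$ is an increasing limit of elements of $\mathcal C$, so our conclusions extend to all such payoffs. For probability measures on $E$ with finite first moments, write $\tilde\mu\preceq\mu$ if $\int g\,d\tilde\mu\le\int g\,d\mu$ for all $g\in\mathcal C$.

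For $g\ge0$ define
$$N_tg(x)=\int g(x+\xi)\,\nu(t,x,d\xi)\in[0,\infty].$$
A **simplex** consists of affinely independent points $x_0,\dots,x_n\in E$, where $0\le n\le d$, and weights $\theta_i>0$ with sum $1$. Its barycentre is $z=\sum\theta_ix_i$. Objects belonging to a second model $\tilde L$ carry a tilde.

**Theorem 1.** *For two models $\tilde L$ and $L$ on $E$, the following are equivalent.*

*(i) If $\tilde\mu\preceq\mu$ and $s\le t$, then $\tilde\mu\tilde P_{s,t}\preceq\mu P_{s,t}$.*

*(ii) $\tilde P_{s,t}g(\sum\theta_ix_i)\le\sum\theta_iP_{s,t}g(x_i)$ for all $s\le t$, all $g\in\mathcal C$ and all finite convex combinations of points of $E$.*

*(iii) For almost every $t$, every simplex satisfies the following three conditions.*

* **(A)** $\tilde b(t,z)=\sum\theta_i\,b(t,x_i)$.
* **(D)** *For every linear map $\pi:\mathbb R^d\to\mathbb R^k$ with $\pi x_0=\dots=\pi x_n$ and all positive definite $k\times k$ matrices $S_i$,*
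$$\operatorname{tr}\Big(\pi\tilde a(t,z)\pi^\top\big(\textstyle\sum\theta_iS_i\big)^{-1}\Big)\le\sum\theta_i\operatorname{tr}\big(\pi a(t,x_i)\pi^\top S_i^{-1}\big).$$
* **(J)** *For every $g\in\mathcal C$ with $g\ge0$ and $g(x_0)=\dots=g(x_n)=0$,*
$$\tilde N_tg(z)\le\sum\theta_iN_tg(x_i).$$

**Corollary 2 (preservation of convexity).** *A model preserves convexity if and only if the following hold for almost every $t$.*

* **(A′)** *$b(t,\cdot)$ is affine.*
* **(D′)** *For every linear $\pi:\mathbb R^d\to\mathbb R^k$ and $c\in\mathbb R^k$, the function $(x,S)\mapsto\operatorname{tr}(\pi a(t,x)\pi^\top S^{-1})$ is jointly convex on $\{x\in E:\pi x=c\}\times\{S\text{ positive definite}\}$.*
* **(J′)** *For every nonnegative $g\in\mathcal C$, the function $N_tg$ is convex on $E\cap\{g=0\}$.*

In financial terms, (J′) says that the leading-order short-maturity price of a convex claim is convex on the region where the claim is out of the money.

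**Corollary 3 (comparison of prices).** *Suppose that one of the models $\tilde L,L$ preserves convexity. Then $\tilde P_{s,t}g\le P_{s,t}g$ for all $s\le t$ and $g\in\mathcal C$ if and only if, for almost every $t$ and all $x\in E$,*
$$\tilde b(t,x)=b(t,x),\qquad\tilde a(t,x)\le a(t,x),\qquad\tilde N_tg(x)\le N_tg(x)\ \text{ whenever }0\le g\in\mathcal C,\ g(x)=0 .$$

In dimension one, calls and puts suffice. For $K\in\mathbb R$ put
$$J(t,x,K)=\begin{cases}\int(x+\xi-K)^+\,\nu(t,x,d\xi),&x<K,\\[2pt] \int(K-x-\xi)^+\,\nu(t,x,d\xi),&x>K.\end{cases}$$

**Corollary 4 (dimension one).** *Let $d=1$. The statements of Theorem 1 hold if and only if, for almost every $t$:*

* *$\tilde b(t,\cdot)=b(t,\cdot)$ is affine and $\tilde a(t,\cdot)\le a(t,\cdot)$;*
* *for every $K$, on each of the intervals $E\cap(-\infty,K)$ and $E\cap(K,\infty)$ there is a convex function $c$ with $\tilde J(t,\cdot,K)\le c\le J(t,\cdot,K)$.*

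*In particular, a model preserves convexity if and only if, for almost every $t$, its drift is affine and each $J(t,\cdot,K)$ is convex on each side of $K$.*

**Corollary 5 (rigidity).** *Let $d\ge2$ and $E=\mathbb R^d$. Suppose that for each $t$,*
$$|a(t,x)|^{1/2}+\int(|\xi|^2\wedge|\xi|)\,\nu(t,x,d\xi)=o(|x|)\qquad(|x|\to\infty).\tag{3}$$
*Then the model preserves convexity if and only if, for almost every $t$, the drift is affine and $a$ and $\nu$ do not depend on $x$.*

Linear stochastic equations show that $o(|x|)$ cannot be replaced by $O(|x|)$. Earlier rigidity results concern diffusions [JT] and models with finitely many jump sizes [ET2].

## 3. Preliminaries

We use the same $p$ for both models and put $V=\langle\cdot\rangle^p$. For $q\in[0,p]$, let $\mathcal D_q$ be the space of $f\in C^2(\mathbb R^d)$ with
$$\|f\|_q=\max_{j\le2}\sup_x\langle x\rangle^{j-q}|D^jf(x)|<\infty .$$
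Let $\chi_R=\chi(\cdot/R)$ for $R\ge1$, where $\chi$ is a smooth compactly supported cutoff equal to $1$ on the unit ball. Put
$$U_j(t,x)=\int\big(|\xi|^2\wedge j^{-1}|\xi|\big)\,\nu(t,x,d\xi),\qquad j\in\mathbb N .$$

**Lemma 6.**

*(a) If $f\in\mathcal D_q$, then $|L_tf(x)|\le C\|f\|_q\langle x\rangle^q$. Moreover $\sup_R\|\chi_Rf\|_q<\infty$, and $L(\chi_Rf)\to Lf$ pointwise.*

*(b) Let $X$ be a progressively measurable $E$-valued process with $X_s$ bounded that satisfies (2) for all $f\in C_c^2$. For $q\in[1,p]$ there is a constant $C_0$, independent of $X$, such that $e^{-C_0r}\langle X_r\rangle^q$ is a supermartingale. Also, (2) holds for all $f\in\mathcal D_p$.*

*(c) The functions $U_j(t,\cdot)$ and $L_tf$, for $f\in C_c^2$, are continuous on $E$.*

*Proof.* (a) Put $\varrho=|\xi|/\langle x\rangle$. If $\varrho\le\frac12$, Taylor's formula bounds the integrand in $L_tf$ by $C\|f\|_q\langle x\rangle^q\varrho^2$. If $\varrho>\frac12$, estimating its three terms separately gives the bound $C\|f\|_q\langle x\rangle^q\varrho^p$. Now use (H1). The other assertions follow from the product rule and dominated convergence.

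(b) By (a), property (2) extends to $\mathcal D_0$. Let $v=\langle\cdot\rangle^q$, so that $Lv\le C_0v$. The function $v_R=Rv/(R+v)$ lies in $\mathcal D_0$ and is a concave function of $v$. Hence
$$Lv_R\le\frac{R^2}{(R+v)^2}\,Lv\le C_0v_R .$$
So $e^{-C_0r}v_R(X_r)$ is a supermartingale, and we let $R\uparrow\infty$. The resulting bound on $\mathbb EV(X_r)$ and dominated convergence extend (2) to $\mathcal D_p$.

(c) The integral terms have the form $\int F(x,\xi)(|\xi|^2\wedge1)\,\nu(t,x,d\xi)$, where $F$ is jointly continuous off $\{\xi=0\}$ and $|F|\le C(1+|\xi|)$. The measures are weakly continuous in $x$, do not charge $0$, and have locally bounded $p$-th moments. The continuous mapping theorem and uniform integrability give the claim. ∎

Call $s\in[0,T)$ **regular** if
$$\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_s^{s+\varepsilon}\sup_{y\in E,\,|y|\le R}|\Phi(r,y)-\Phi(s,y)|\,dr=0$$
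for every $R$ and every $\Phi$ among $a$, the $U_j$, and the $Lf$ with $f\in C_c^2$.

Almost every $s$ is regular. Indeed, $C_c^2$ is separable for $\|\cdot\|_0$, so by Lemma 6(a) countably many $\Phi$ and $R$ suffice. For each of them, apply Lebesgue's differentiation theorem in the separable Banach space $C(E\cap\{|y|\le R\})$.

**Lemma 7 (short times).** *Let $s$ be regular and $x\in E$. As $\varepsilon\downarrow0$:*

*(a) If $\varphi$ is continuous on $\mathbb R^d$, is $C^2$ near $x$, and is $o(V)$ at infinity, then*
$$\varepsilon^{-1}\big(P_{s,s+\varepsilon}\varphi(x)-\varphi(x)\big)\to L_s\varphi(x).$$

*(b) Under $\mathbb P_{s,x}$, the vector $(X_{s+\varepsilon}-x)/\sqrt\varepsilon$ converges in law to $\mathcal N(0,a(s,x))$.*

*Proof.* Let $\tau$ be the exit time from the unit ball around $x$. Right continuity gives $\mathbb P(\tau\le s+\varepsilon)\to0$. For each $\Phi$ as above, regularity of $s$ and continuity of $\Phi(s,\cdot)$ give
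$$\frac1\varepsilon\,\mathbb E\int_s^{(s+\varepsilon)\wedge\tau}|\Phi(r,X_r)-\Phi(s,x)|\,dr\to0 .\tag{4}$$

(a) For $\varphi\in C_c^2$ the claim follows from (2), (4) and the boundedness of $L\varphi$.

In general, suppose that $\varphi$ is $C^2$ on $B(x,3\delta)$. Choose $0\le\psi\in\mathcal D_p$ that vanishes near $x$ and equals $V$ outside $B(x,\delta)$. For each $\eta>0$ there is $f\in C_c^2$ with $f=\varphi$ on $B(x,\delta)$ and $|\varphi-f|\le\eta\psi$ everywhere. Lemma 6 gives $P_{s,s+\varepsilon}\psi(x)\le C\varepsilon$, and $|L_s(\varphi-f)(x)|\le\eta L_s\psi(x)$. So replacing $\varphi$ by $f$ changes both sides by $O(\eta)$, uniformly in $\varepsilon$.

(b) Fix $u\in\mathbb R^d$. Put $e_\varepsilon(y)=\exp(iu\cdot(y-x)/\sqrt\varepsilon)$ and $c=\frac12a(s,x)[u]$. A cutoff argument shows that (2), stopped at $\tau$, holds for $e_\varepsilon$. If $|y-x|\le1$ and $\sqrt\varepsilon\le1/j$, then
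$$|\varepsilon L_re_\varepsilon(y)+c\,e_\varepsilon(y)|\le C\big(\sqrt\varepsilon+|a(r,y)-a(s,x)|+U_j(r,y)\big),$$
with $C$ independent of $j$ and $\varepsilon$. By (4), the function $w_\varepsilon(\sigma)=\mathbb E\,e_\varepsilon(X_{s+\varepsilon\sigma})$ therefore satisfies
$$\limsup_{\varepsilon\downarrow0}\ \sup_{0\le\sigma\le1}\Big|w_\varepsilon(\sigma)-1+c\int_0^\sigma w_\varepsilon\Big|\le C\,U_j(s,x).$$
The right side tends to $0$ as $j\to\infty$. Gronwall's lemma gives $w_\varepsilon(1)\to e^{-c}$. ∎

We use the following special case of a theorem of Röckner, Xie and Zhang.

**Superposition principle** [RXZ, Theorem 1.5]. *Let $\hat L$ be an operator of the above form on $\mathbb R^d$, with Borel coefficients such that $\hat b$, $\hat a$ and $\int|\xi|^2\hat\nu(\cdot,\cdot,d\xi)$ are bounded. Let $(\hat\mu_r)_{r\ge s}$ be a weakly continuous family of probability measures with*
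$$\int F\,d\hat\mu_r=\int F\,d\hat\mu_s+\int_s^r\!\!\int\hat L_uF\,d\hat\mu_u\,du\qquad(F\in C_c^2).$$
*Then some càdlàg solution of the martingale problem for $\hat L$ has marginals $\hat\mu_r$.*

In [RXZ] only small jumps are compensated. Here this changes $\hat b$ by a bounded function.

**Lemma 8 (uniqueness for the forward equation).** *Let $\mu$ and $\rho$ be probability measures on $E$, with $\mu$ finitely supported. Let $m$ be a measure on $[s,t]\times E$ whose time marginal is Lebesgue measure. Suppose that*
$$\int f(t,\cdot)\,d\rho-\int f(s,\cdot)\,d\mu-\int(\partial_r+L_r)f\,dm=0\qquad\text{for all }f\in C_c^\infty(\mathbb R\times\mathbb R^d).\tag{5}$$
*Then $\rho=\mu P_{s,t}$.*

*Proof.* Write $m=m_r(dx)\,dr$. For $\varphi\in\mathcal D_0$ put
$$\Lambda_r(\varphi)=\int\varphi\,d\mu+\int_s^r\!\!\int L_u\varphi\,dm_u\,du .$$
Take product test functions in (5) and use the separability of $C_c^2$. This shows that, as functionals on $C_c^2$, $\Lambda_r=m_r$ for almost every $r$, and $\Lambda_t=\rho$.

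By continuity in $r$, every $\Lambda_r$ is represented on $C_c^2$ by a subprobability measure $\mu_r$ on $E$. By Lemma 6(a) the representation extends to $\mathcal D_0$, which contains the constants. Thus $(\mu_r)$ is a weakly continuous family of probability measures from $\mu$ to $\rho$. It solves the forward equation for test functions in $\mathcal D_0$.

Let $\Psi(x)=x/\langle x\rangle$, a diffeomorphism onto the open unit ball. For $F\in C^2(\mathbb R^d)$ we have $F\circ\Psi\in\mathcal D_0$ and $L(F\circ\Psi)=(\hat LF)\circ\Psi$. Here, at the point $\Psi(x)$,
$$\hat b=L\Psi,\qquad\hat a=D\Psi\,a\,D\Psi^\top,$$
and $\hat\nu$ is the image of $\nu$ under $\xi\mapsto\Psi(x+\xi)-\Psi(x)$. Set these coefficients to zero outside $[s,t]\times\Psi(E)$, and keep $\mu_r$ constant after time $t$.

The components of $\Psi$ lie in $\mathcal D_0$, and $|\Psi(x+\xi)-\Psi(x)|\le C(1\wedge|\xi|/\langle x\rangle)$. So the superposition principle applies. It gives a càdlàg solution $Y$ for $\hat L$ with marginals $\mu_r\circ\Psi^{-1}$.

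Put $X_r=\Psi^{-1}(Y_r)$ on the almost sure event $\{Y_r\in\Psi(E)\}$, and let $X_r$ be a fixed point of $E$ otherwise. If $\varphi\in C_c^2$, then $\varphi\circ\Psi^{-1}$, extended by zero, is in $C_c^2$. Hence $X$ satisfies (2).

By Lemma 6(b) and the maximal inequality, $X$ is almost surely bounded on $(\mathbb Q\cap[s,t])\cup\{t\}$. Since $Y$ is right continuous and $E$ is closed, almost every path of $Y$ stays in a compact subset of $\Psi(E)$. So $X$ is càdlàg in $E$. Conditioning on $X_s$ and using (H3) gives $\rho=\mu P_{s,t}$. ∎

## 4. Proof of Theorem 1: (i)⇔(ii) and (ii)⇒(iii)

Statement (ii) is the case $\tilde\mu=\delta_z$, $\mu=\sum\theta_i\delta_{x_i}$ of (i).

Conversely, assume (ii) and let $\tilde\mu\preceq\mu$. By Strassen's theorem [S], $\mu=\int\tilde\mu(dz)\,Q(z,\cdot)$ for a kernel $Q$ such that $Q(z,\cdot)$ has barycentre $z$. Let $g\in\mathcal C$ and $u=P_{s,t}g$. By Lemma 6(b), $u$ has linear growth. The mean of an integrable random vector lies in the convex hull of any set that carries it. So $(z,\int u\,dQ(z,\cdot))$ is a finite convex combination of points of the graph of $u$. Now (ii) gives $\tilde P_{s,t}g(z)\le\int u\,dQ(z,\cdot)$. Integrating against $\tilde\mu$ proves (i).

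Next assume (ii). Let $t$ be regular for both models and fix a simplex. Suppose that $g\in\mathcal C$ is $C^2$ near $z,x_0,\dots,x_n$, and that $g(z)=\sum\theta_ig(x_i)$. Then (ii) and Lemma 7(a) give
$$\tilde L_tg(z)\le\sum\theta_iL_tg(x_i).\tag{6}$$

Linear functions $g$ give (A).

For $g$ as in (J), convexity gives $g(z)=0$. Thus $(g-\delta)^+$ vanishes near all the points. Apply (6) to this function and let $\delta\downarrow0$ to get (J).

For (D), affine independence gives an affine map $S(\cdot)$ from $\mathbb R^d$ to the symmetric $k\times k$ matrices with $S(x_i)=S_i$. Then $S(z)=\sum\theta_iS_i$. Define
$$g_\delta(y)=\max_{|\ell|\le\delta}\Big(\ell\cdot\pi(y-z)-\tfrac12S(y)[\ell]\Big).$$
This is a supremum of affine functions of $y$ with bounded slopes, so $0\le g_\delta\in\mathcal C$.

Near each of $z,x_0,\dots,x_n$ the unconstrained maximiser $\ell=S(y)^{-1}\pi(y-z)$ is admissible, so there $g_\delta(y)=\frac12S(y)^{-1}[\pi(y-z)]$. At these points $g_\delta$ and its gradient vanish, and its Hessian is $\pi^\top S(\cdot)^{-1}\pi$. Hence (6) gives (D) up to an error of at most $2\sum\theta_iN_tg_\delta(x_i)$. This error tends to $0$ with $\delta$, because $g_\delta\downarrow0$ and $g_1(x_i+\xi)\le C(|\xi|^2\wedge|\xi|)$. ∎

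Note that the conditions for a given simplex were derived from (ii) for that simplex alone.

## 5. An inequality at contact points

We first turn (D) into a coupling of Gaussian vectors. Coupling conditions of this form appear in the work of Jourdain and Pagès on Gaussian mixtures [JP2].

**Lemma 9.** *Let $\tilde c,c_0,\dots,c_n$ be positive semidefinite $k\times k$ matrices, and let $\theta_i>0$ have sum $1$. Suppose that*
$$\operatorname{tr}\Big(\tilde c\,\big(\textstyle\sum\theta_iS_i\big)^{-1}\Big)\le\sum\theta_i\operatorname{tr}(c_iS_i^{-1})$$
*for all positive definite $S_i$. Then there are centred, jointly Gaussian vectors $Z_i$ with $\operatorname{Cov}Z_i=c_i$ and $\operatorname{Cov}(\sum\theta_iZ_i)\ge\tilde c$.*

*Proof.* Consider the tuples
$$\big(\operatorname{Cov}Z_0,\dots,\operatorname{Cov}Z_n,\ \operatorname{Cov}(\textstyle\sum\theta_iZ_i)-B\big),$$
with $(Z_i)$ centred and jointly Gaussian and $B\ge0$. They form a convex cone. The cone is closed, because the diagonal blocks of a covariance matrix bound the whole matrix.

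Suppose that $(c_0,\dots,c_n,\tilde c)$ is not in this cone. Separation gives symmetric matrices $A_i$ and $H\ge0$ such that
$$\sum\theta_iA_i[v_i]\ge H\big[\textstyle\sum\theta_iv_i\big]\ \text{ for all }v_i,\qquad\sum\theta_i\operatorname{tr}(A_ic_i)<\operatorname{tr}(H\tilde c).$$
Both properties survive adding the same small positive multiple of the identity to $H$ and to all the $A_i$. So we may assume that $H$, and hence each $A_i$, is positive definite.

Put $S_i=A_i^{-1}$ and $S=\sum\theta_iS_i$. The choice $v_i=S_iS^{-1}v$ gives $S^{-1}[v]\ge H[v]$. Thus
$$\operatorname{tr}(H\tilde c)\le\operatorname{tr}(S^{-1}\tilde c)\le\sum\theta_i\operatorname{tr}(A_ic_i),$$
a contradiction. ∎

Let $\mathcal P_0$ be the set of finitely supported probability measures on $E$. Write $\bar\rho$ for the barycentre of $\rho$.

**Proposition 10.** *Let $s$ be regular for both models, and suppose that (A), (D) and (J) hold at time $s$ for every simplex. Let $f\in C^2(\mathbb R^d)$ be $o(V)$ at infinity, and let $h\in C_c^2(\mathbb R^d)$. If $\mu$ minimises $\rho\mapsto\int f\,d\rho-h(\bar\rho)$ over $\mathcal P_0$, then*
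$$\tilde L_sh(\bar\mu)\le\int L_sf\,d\mu .$$

*Proof.* We omit the time $s$ from the coefficients. Write $\mu=\sum\theta_i\delta_{x_i}$ with $\theta_i>0$, and let $z=\bar\mu$.

**Step 1: normalisation.** Moving a small mass from $x_i$ to $y\in E$ shows that
$$x_i\ \text{ minimises }\ y\mapsto f(y)-\nabla h(z)\cdot y\ \text{ over }E.\tag{7}$$
So every probability measure on $\{x_i\}$ with barycentre $z$ is also a minimiser. These measures form a polytope whose extreme points have affinely independent supports. The desired inequality is affine on this polytope. We may therefore assume that $(x_i,\theta_i)$ is a simplex.

Subtract $\nabla h(z)\cdot y$ from both $f$ and $h$. By (A), this does not affect the desired inequality. After also subtracting constants, we have
$$f\ge0\text{ on }E,\qquad f(x_i)=0,\qquad h(z)=0,\qquad\nabla h(z)=0,$$
and $h(\bar\rho)\le\int f\,d\rho$ for all $\rho\in\mathcal P_0$. With $H=D^2h(z)$,
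$$\tilde L_sh(z)=\tfrac12\operatorname{tr}(H\tilde a(z))+\int h(z+\xi)\,\tilde\nu(z,d\xi).\tag{8}$$

Let $\Gamma:\mathbb R^d\to[0,\infty]$ be the lower semicontinuous convex envelope of the function equal to $f$ on $E$ and to $+\infty$ elsewhere. Since $h$ is continuous,
$$h\le\Gamma\text{ on }\mathbb R^d,\qquad\Gamma\le f\text{ on }E,\qquad\Gamma(x_i)=\Gamma(z)=0 .$$

**Step 2: rescaling at the points $x_i$.** Fix $\eta>0$ and put $Q(v)=\frac12H[v]-\eta|v|^2$. For large $M$ let
$$g(y)=\min_u\Big(\Gamma(u)+\tfrac M2|y-u|^2\Big).$$
Then $g$ is convex, $0\le g\le\Gamma$, and $g(y+v)\le\frac M2|v|^2$ for $y\in\{z,x_0,\dots,x_n\}$.

The minimum defining $g(z+v)$ is therefore attained at a point $z+u$ with $|u-v|\le|v|$. Using $\Gamma\ge h$ we get, as $v\to0$,
$$g(z+v)\ge\tfrac12H[u]+\tfrac M2|u-v|^2+o(|v|^2)\ge\tfrac12H[v]-\frac{|H|^2|v|^2}{2(M-|H|)}+o(|v|^2).$$
Fix $M$ so large that
$$g(z+v)\ge Q(v)+o(|v|^2).\tag{9}$$

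The convex functions $v\mapsto\varepsilon^{-1}g(x_i+\sqrt\varepsilon\,v)$ lie between $0$ and $\frac M2|v|^2$. Along some sequence $\varepsilon\downarrow0$, the same for all $i$, they converge locally uniformly to convex functions $g_i\ge0$.

Choose a surjective linear map $\pi:\mathbb R^d\to\mathbb R^{d-n}$ with kernel $\{\sum\delta_ix_i:\sum\delta_i=0\}$. Let $w=\sum\delta_ix_i$ lie in this kernel, and let $v_i\in\mathbb R^d$. For small $\varepsilon$ the numbers $\theta_i+\sqrt\varepsilon\,\delta_i$ are convex weights, and
$$\sum(\theta_i+\sqrt\varepsilon\,\delta_i)(x_i+\sqrt\varepsilon\,v_i)=z+\sqrt\varepsilon\Big(w+\sum\theta_iv_i\Big)+O(\varepsilon).$$
Apply the convexity of $g$, divide by $\varepsilon$, and use (9). In the limit,
$$\sum\theta_ig_i(v_i)\ge Q\Big(w+\sum\theta_iv_i\Big).$$
So the finite convex function
$$\gamma(y)=\inf\Big\{\sum\theta_ig_i(v_i):\ \pi\sum\theta_iv_i=y\Big\},\qquad y\in\mathbb R^{d-n},$$
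satisfies $\gamma(\pi v)\ge Q(v)$ for all $v\in\mathbb R^d$.

By (D), Lemma 9 applies to $c_i=\pi a(x_i)\pi^\top$ and $\tilde c=\pi\tilde a(z)\pi^\top$. Let $Z_i$ be the resulting vectors; if $n=d$, take $Z_i=0$. Using conditional distributions, construct $G_i\sim\mathcal N(0,a(x_i))$ with $\pi G_i=Z_i$. Let $\tilde G\sim\mathcal N(0,\tilde a(z))$.

In law, $\sum\theta_iZ_i$ is $\pi\tilde G$ plus an independent centred Gaussian vector. Jensen's inequality gives
$$\sum\theta_i\,\mathbb Eg_i(G_i)\ge\mathbb E\gamma\Big(\sum\theta_iZ_i\Big)\ge\mathbb E\gamma(\pi\tilde G)\ge\tfrac12\operatorname{tr}(H\tilde a(z))-\eta\operatorname{tr}\tilde a(z).\tag{10}$$

**Step 3: adding the jumps.** Put
$$\varphi_j(y)=\Big(\inf_u\big(\Gamma(u)+j|y-u|\big)-\tfrac1j\Big)^+ .$$
Then $0\le\varphi_j\in\mathcal C$, each $\varphi_j$ vanishes near every $x_i$, and $\varphi_j\uparrow\Gamma$.

Let $\zeta\in C_c(\mathbb R^d)$ with $0\le\zeta\le1$. For small $\varepsilon$,
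$$f(y)\ge\zeta\Big(\frac{y-x_i}{\sqrt\varepsilon}\Big)g(y)+\varphi_j(y)\qquad(y\in E),$$
because the two terms on the right have disjoint supports and each is at most $\Gamma$.

Set $y=X_{s+\varepsilon}$, take expectations under $\mathbb P_{s,x_i}$, and divide by $\varepsilon$. Along the sequence of Step 2, the two parts of Lemma 7 give
$$L_sf(x_i)\ge\mathbb E\big[\zeta(G_i)g_i(G_i)\big]+N_s\varphi_j(x_i).$$
Let $\zeta\uparrow1$ and sum with the weights $\theta_i$. By (10) and (J),
$$\sum\theta_iL_sf(x_i)\ge\tfrac12\operatorname{tr}(H\tilde a(z))-\eta\operatorname{tr}\tilde a(z)+\tilde N_s\varphi_j(z).$$
As $j\to\infty$, the last term increases to $\tilde N_s\Gamma(z)$, which is at least $\int h(z+\xi)\,\tilde\nu(z,d\xi)$. Let $\eta\downarrow0$ and compare with (8). ∎

The argument also applies when some of the points lie on the boundary of $E$, where $\nabla f(x_i)$ need not vanish.

## 6. Proof of Theorem 1: (iii)⇒(ii)

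Fix $s<t$ and $\mu\in\mathcal P_0$, and let $z=\bar\mu$. We must show that $\delta_z\tilde P_{s,t}\preceq\mu P_{s,t}$.

Fix $q\in(1,p)$. By Lemma 6(a) we can choose $C_1$ so that $W(r,x)=e^{-C_1r}\langle x\rangle^q$ satisfies
$$(\partial_r+L_r)W\le-W.\tag{11}$$
As a function of $x$, $W$ is convex, superlinear and $o(V)$. Put $c=\int W(s,\cdot)\,d\mu>0$.

Let $\mathcal K$ be the set of quadruples $\omega=(m,\tilde m,\rho,\tilde\rho)$ such that:

* $m$ and $\tilde m$ are measures on $[s,t]\times E$ with Lebesgue time marginal;
* $\rho$ and $\tilde\rho$ are probability measures on $E$ with $\tilde\rho\preceq\rho$;
* $I(\omega):=\frac12\int W\,d(m+\tilde m)+\frac12\int W(t,\cdot)\,d(\rho+\tilde\rho)$ is finite.

The set $\mathcal K$ is convex. The sublevel sets of $I$ in $\mathcal K$ are weakly compact by Prokhorov's theorem. The constraint $\tilde\rho\preceq\rho$ passes to limits in these sets because $q>1$.

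For $f,h\in C_c^\infty(\mathbb R\times\mathbb R^d)$ define
$$\begin{aligned}R_{f,h}(\omega)={}&\Big[\int f(t,\cdot)\,d\rho-\int f(s,\cdot)\,d\mu-\int(\partial_r+L_r)f\,dm\Big]\\&-\Big[\int h(t,\cdot)\,d\tilde\rho-h(s,z)-\int(\partial_r+\tilde L_r)h\,d\tilde m\Big].\end{aligned}$$
This is linear in $(f,h)$ and affine in $\omega$.

It is also weakly continuous in $\omega$. Indeed, the integrands are bounded, measurable in $r$ and continuous in $x$. By the theorems of Scorza-Dragoni and Tietze, each agrees with a jointly continuous function with the same bound, outside a set of times of arbitrarily small measure. The time marginals are fixed, so the resulting error is uniformly small.

**Claim.** *For every $(f,h)$ there is $\omega\in\mathcal K$ with $I(\omega)+R_{f,h}(\omega)\le c$.*

*Proof of the claim.* Put
$$F(r,\rho)=\int(f+W)(r,\cdot)\,d\rho-h(r,\bar\rho),\qquad M(r)=\inf_{\rho\in\mathcal P_0}F(r,\rho).$$
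By Carathéodory's theorem in $\mathbb R^{d+1}$, measures with at most $d+2$ atoms suffice.

If the atoms are restricted to $E\cap\{|y|\le R\}$, the minimum is attained. As in (7), each atom of a minimiser then minimises $(f+W)(r,y)-\ell\cdot y$ over this set, for some $\ell$ with $|\ell|\le\sup|\nabla h|$. Since $W$ is superlinear, the atoms lie in a ball that does not depend on $r$ or on large $R$.

Thus $M(r)$ is a minimum over one fixed compact set of weights and atoms. On this set $F$ and $\partial_rF$ are jointly continuous. It follows that $M$ is Lipschitz and that there is a Borel choice $r\mapsto\rho_r$ of minimisers. Put $z_r=\bar\rho_r$.

The function $F(\cdot,\rho_r)-M(\cdot)$ has a minimum at $r$. So at every interior point $r$ where $M$ is differentiable,
$$M'(r)=\int\partial_r(f+W)\,d\rho_r-\partial_rh(r,z_r).$$
For almost every $r$, Proposition 10 gives
$$0\le\int L_r(f+W)\,d\rho_r-\tilde L_rh(r,z_r).$$
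Adding these and using (11), we obtain for almost every $r$
$$M'(r)\le\int(\partial_r+L_r)f\,d\rho_r-(\partial_r+\tilde L_r)h(r,z_r)-\int W(r,\cdot)\,d\rho_r .$$

Let $\omega=(\rho_r\,dr,\ \delta_{z_r}dr,\ \rho_t,\ \delta_{z_t})$, which lies in $\mathcal K$. Integrate over $[s,t]$, using $M(t)=F(t,\rho_t)$ and $M(s)\le F(s,\mu)$. This gives
$$R_{f,h}(\omega)+\int W(t,\cdot)\,d\rho_t+\int_s^t\!\!\int W(r,\cdot)\,d\rho_r\,dr\le c .$$
By Jensen's inequality, the last two terms on the left add up to at least $I(\omega)$. The claim is proved.

Now take finitely many pairs $(f_j,h_j)$, $1\le j\le l$, and consider
$$\mathcal S=\big\{(R_{f_1,h_1}(\omega),\dots,R_{f_l,h_l}(\omega),\,y):\ \omega\in\mathcal K,\ y\ge I(\omega)\big\}\subset\mathbb R^{l+1}.$$
This set is convex. It is closed because the sublevel sets of $I$ are compact.

Suppose that $(0,c)\notin\mathcal S$. Then there are $\alpha\in\mathbb R^l$, $\beta\ge0$ and $\delta>0$ with
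$$\sum\alpha_jR_{f_j,h_j}+\beta I\ge\beta c+\delta\quad\text{on }\mathcal K.$$
Since $I\ge0$, we may replace $\beta$ by $\beta+\delta/(2c)$ and $\delta$ by $\delta/2$. So we may assume $\beta>0$. The pair $(f,h)=\beta^{-1}\sum\alpha_j(f_j,h_j)$ then contradicts the claim. Hence $(0,c)\in\mathcal S$.

The compact sets $\{\omega\in\mathcal K:I(\omega)\le c,\ R_{f,h}(\omega)=0\}$ therefore have the finite intersection property. So one $\omega\in\mathcal K$ satisfies $R_{f,h}(\omega)=0$ for all $(f,h)$.

Taking $h=0$, Lemma 8 gives $\rho=\mu P_{s,t}$. Taking $f=0$, it gives $\tilde\rho=\delta_z\tilde P_{s,t}$. Since $\tilde\rho\preceq\rho$ by the definition of $\mathcal K$, the theorem follows. ∎

## 7. Proofs of the corollaries

**Corollary 2.** Take $\tilde L=L$. Then (ii) is preservation of convexity. Conditions (A′), (D′), (J′) imply (A), (D), (J) by Jensen's inequality. Conversely, the case $n=1$ of (A), (D), (J) gives the required relations between distinct points $x_0,x_1$. The remaining case $x_0=x_1$ of (D′) always holds, because $S\mapsto\operatorname{tr}(AS^{-1})$ is convex for $A\ge0$. ∎

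**Corollary 3.** The stated conditions are (A), (D), (J) for $n=0$. They are necessary by the remark at the end of Section 4.

Conversely, suppose that they hold. If $L$ preserves convexity, apply them at $z$ and then use (iii) for the pair $(L,L)$. If $\tilde L$ preserves convexity, use (iii) for $(\tilde L,\tilde L)$ and then apply them at each $x_i$. In both cases (iii) holds for $(\tilde L,L)$, and Theorem 1 applies. ∎

**Corollary 4.** For $n=0$, condition (D) says $\tilde a\le a$. For $n=1$ it is vacuous, since then $\pi=0$.

Condition (J) for calls and puts gives
$$\tilde J(t,z,K)\le\sum\theta_iJ(t,x_i,K)$$
for all simplices lying strictly on one side of $K$. This says that, on each side of $K$, $\tilde J$ lies below the greatest convex minorant of $J$.

Conversely, let $g$ be as in (J) and let $\delta>0$. Then $(g-\delta)^+$ is an integral, against a positive measure, of calls with strikes above $\max x_i$ and puts with strikes below $\min x_i$. Integrate the displayed inequality and let $\delta\downarrow0$ to get (J). ∎

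**Corollary 5.** If $a$ and $\nu$ do not depend on $x$, then (D′) and (J′) clearly hold. Conversely, fix a time at which (D′) and (J′) hold, and omit it from the notation. Put
$$\psi(x,u)=\tfrac12a(x)[u]+\int\big(1-e^{iu\cdot\xi}+iu\cdot\xi\big)\,\nu(x,d\xi).$$

Let $u\ne0$ and consider a hyperplane $\{u\cdot x=c\}$. By (D′), the function
$$2\,a(x)[u]^{1/2}=\inf_{S>0}\big(a(x)[u]/S+S\big)$$
is convex on it. Apply (J′) to $g(y)=(\pm(u\cdot y-c)-\kappa)^+$ with $\kappa>0$. This shows that the functions $\int(\pm u\cdot\xi-\kappa)^+\,\nu(x,d\xi)$ are also convex on the hyperplane.

By (3), all these functions are $o(|x|)$, so they are constant on the hyperplane. They determine $a(x)[u]$ and the image of $\nu(x,\cdot)$ under $\xi\mapsto u\cdot\xi$, away from $0$. Hence
$$\psi(x,u)=\psi(y,u)\quad\text{whenever }u\cdot x=u\cdot y.\tag{12}$$

At any fixed point $w$,
$$\psi(w,u+v)-\psi(w,u)-\psi(w,v)=u\cdot a(w)v-\int(e^{iu\cdot\xi}-1)(e^{iv\cdot\xi}-1)\,\nu(w,d\xi).$$
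By the Cauchy–Schwarz inequality, the modulus of this expression is at most $2|\psi(w,u)|^{1/2}|\psi(w,v)|^{1/2}$.

Now fix $x,y$ and $u\neq0$. Since $d\ge2$, there is a unit vector $e\perp u$. For $\delta\in(0,1)$ put
$$u_\delta=u+\delta e,\qquad w_\delta=x+\delta^{-1}\big(u_\delta\cdot(y-x)\big)e .$$
Then $u\cdot w_\delta=u\cdot x$ and $u_\delta\cdot w_\delta=u_\delta\cdot y$. By (12) and the preceding estimate,
$$|\psi(y,u_\delta)-\psi(x,u)|\le|\psi(w_\delta,\delta e)|+2|\psi(x,u)|^{1/2}|\psi(w_\delta,\delta e)|^{1/2}.$$
Since $|w_\delta|=O(1/\delta)$, conditions (3) and (H1) give
$$|\psi(w_\delta,\delta e)|\le\delta^2|a(w_\delta)|+2\delta\int(|\xi|^2\wedge|\xi|)\,\nu(w_\delta,d\xi)\to0\qquad(\delta\downarrow0).$$
Thus $\psi(y,u)=\psi(x,u)$. Uniqueness in the Lévy–Khintchine formula shows that $a$ and $\nu$ do not depend on $x$. ∎

## 8. The Ekström–Tysk theorems and further examples

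**Recovering [ET1].** Consider (1) under hypotheses (G1)–(G4) of [ET1], which cover their finite-intensity case. Take $E=[0,\infty)$ and let the coefficients vanish at $0$. Then $b=0$, $a=\beta^2$, and $\nu(t,x,\cdot)$ is the image of $\lambda(t)m$ under $\phi(x,t,\cdot)$, with any mass at $0$ removed.

Their growth and $L^2(m)$-Lipschitz conditions give (H1) with $p=2$, and (H2). Condition (H3) follows from well-posedness of Lipschitz equations and the equivalence of stochastic equations with martingale problems [Ku]. So Corollary 4 decides exactly which of their models preserve convexity.

Their sufficient condition makes $\phi^+$ and $\phi^-$ convex in $x$. Moreover,
$$(x+\phi-K)^+=(x+\phi^+-K)^+\quad(x<K),\qquad(K-x-\phi)^+=(K-x+\phi^-)^+\quad(x>K).$$
So their condition makes the integrand of $J$ convex for each label $\zeta$, whereas only the integral has to be convex. Their comparison hypotheses $\tilde\lambda\le\lambda$ and $\phi/\tilde\phi\ge1$ imply $\tilde J\le J$. Their convexity and monotonicity theorems thus follow from Corollary 4.

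**Example 1 (a positive, concave jump size).** In (1), take two jump types, each of rate $1$, with sizes
$$\phi_1(x)=2x+\tfrac12(x-1)^+,\qquad\phi_2(x)=x-\tfrac12(x-1)^+ .$$
The function $\phi_2$ violates the condition of [ET1], and the differential criteria do not apply at the kink. For $x>K$ we have $J=0$. For $x<K$, since $\phi_1\ge\phi_2$,
$$J(x,K)=\max\big\{0,\ 3x+\tfrac12(x-1)^+-K,\ 5x-2K\big\},$$
which is convex. So the model preserves convexity.

In the next two examples, (H3) holds because jumps occur at a bounded rate, and between jumps the equation has locally Lipschitz coefficients of linear growth.

**Example 2 (double exponential jumps with local intensities).** Let $E=[0,\infty)$, $b=0$ and $a=\sigma^2$, with $\sigma$ Lipschitz and $\sigma(0)=0$. Let $x$ jump to $xe^{\pm Z_\pm}$ at bounded Lipschitz rates $\lambda_\pm(x)$. Here $Z_\pm$ are exponential with parameters $\alpha_+>1$ and $\alpha_->0$. For $K>0$,
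$$J(x,K)=\frac{K^{1-\alpha_+}}{\alpha_+-1}\,x^{\alpha_+}\lambda_+(x)\quad(x<K),\qquad J(x,K)=\frac{K^{1+\alpha_-}}{1+\alpha_-}\,x^{-\alpha_-}\lambda_-(x)\quad(x>K).$$
The model preserves convexity if and only if $x^{\alpha_+}\lambda_+(x)$ and $x^{-\alpha_-}\lambda_-(x)$ are convex on $(0,\infty)$.

Two such models with the same $\alpha_\pm$ propagate the convex order if and only if $\tilde\sigma^2\le\sigma^2$ and each $x^{\pm\alpha_\pm}\tilde\lambda_\pm$ lies below the greatest convex minorant of $x^{\pm\alpha_\pm}\lambda_\pm$. This can happen when neither model preserves convexity.

**Example 3 (common default of several assets).** Let $E=[0,\infty)^d$, and let $\lambda\ge0$ be bounded and Lipschitz. All prices jump to $0$ together at rate $\lambda(X)$. Before that,
$$dX^i=X^i\big(\lambda(X)\,dt+\sigma_i\cdot dB\big),$$
with constant vectors $\sigma_i$. Thus $b=0$, and $\nu(x,\cdot)=\lambda(x)\delta_{-x}$ for $x\ne0$.

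Condition (D′) holds because the diffusion coefficient is linear and $(v,S)\mapsto S^{-1}[v]$ is convex. On $\{g=0\}$ we have $Ng(x)=g(0)\lambda(x)$. So (J′) says that $\lambda$ is convex on every segment in $E$ that avoids $0$. By continuity, the model preserves convexity if and only if $\lambda$ is convex.
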